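\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\LN}{\mathcal{LN}}
\newcommand{\LC}{\mathcal{LC}}
\newcommand{\LD}{\mathcal{LD}}
\newcommand{\cS}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}\ }

\title{Weakly Decomposable Simple\\ Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct compactly generated simple totally disconnected locally compact groups which have
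commuting infinite locally normal subgroups, but in which no open subgroup is a nontrivial direct
product. Thus the weakly decomposable type, one of the five types in the classification of Caprace,
Reid and Willis, does occur. We also show that it contains $2^{\aleph_0}$ local isomorphism classes.
The groups act on locally finite trees and are defined by infinitely many parity conditions.
\end{abstract}

\section{Introduction}

Let $G$ be a totally disconnected locally compact group. A compact subgroup of $G$ is {\it locally
normal} if its normaliser is open. Two such subgroups are {\it locally equivalent} if their
intersection is open in both. The equivalence classes form the {\it structure lattice} $\LN(G)$ of
Caprace, Reid and Willis \cite{CRW1}. Its least element $0$ is the class of the trivial subgroup,
and its greatest element $\infty$ is the class of the compact open subgroups. The {\it centraliser
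lattice} $\LC(G)$ consists of the classes of the centralisers $C_V(K)$, where $V$ is a compact open
subgroup and $K$ is a closed normal subgroup of $V$. The {\it local decomposition lattice} $\LD(G)$
consists of the classes of the direct factors of compact open subgroups. We call any of these
lattices {\it trivial} if it equals $\{0,\infty\}$. Two groups are {\it locally isomorphic} if they
have isomorphic compact open subgroups; they then have the same three lattices.

Let $\cS$ be the class of non-discrete, compactly generated, topologically simple, totally
disconnected locally compact groups. These are basic building blocks of compactly generated locally
compact groups (cf.\ \cite{CM}). For $G\in\cS$, the lattices $\LD(G)\subset\LC(G)$ are Boolean
algebras, and $G$ is of exactly one of the following types (cf.\ \cite{CRW2}, Theorem F):
\begin{enumerate}
\item {\it locally hereditarily just infinite}: $\LN(G)$ is trivial;
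\item {\it atomic}: $\LC(G)$ is trivial and $\LN(G)\setminus\{0\}$ has a least element other than
$\infty$;
\item {\it non-principal filter type}: $\LC(G)$ is trivial and $\LN(G)\setminus\{0\}$ has no least
element;
\item {\it weakly decomposable}: $\LC(G)$ is nontrivial and $\LD(G)$ is trivial;
\item {\it locally decomposable}: $\LD(G)$ is nontrivial.
\end{enumerate}

There are many groups in $\cS$ with nontrivial centraliser lattice. They include groups acting on
trees with Tits' independence property (cf.\ Tits \cite{Ti}, Burger--Mozes \cite{BM}, Smith
\cite{Sm}) or with its weaker forms $(P_k)$ (cf.\ Banks--Elder--Willis \cite{BEW}, Radu \cite{Ra}),
and the Neretin groups (cf.\ \cite{Ka}). All of these are locally decomposable. If a group in $\cS$
has two commuting infinite locally normal subgroups, must some open subgroup split as a direct
product? In other words, is type (4) empty? The classification in \cite{CRW2} came with no example
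of this type, and to our knowledge none has been given since. We answer the question as follows.

\begin{theorem}\label{main}
There are $2^{\aleph_0}$ abstractly simple groups in $\cS$ which are of weakly decomposable type,
no two of which are locally isomorphic.
\end{theorem}

Smith \cite{Sm} showed that $\cS$ has $2^{\aleph_0}$ isomorphism classes, and it was shown recently
in \cite{C+} that it has $2^{\aleph_0}$ local isomorphism classes. By Theorem \ref{main}, the
latter holds already within type (4).

The examples come from a construction on trees which works for a wide range of local actions.

\begin{theorem}\label{tree}
Let $d\geq 3$. Let $F$ be a transitive permutation group on a finite set $\Omega$, $|\Omega|\geq 3$,
which is generated by its point stabilisers and is not $2$-transitive. Let $T$ be the
$(d,|\Omega|)$-biregular tree. Then the closed subgroups $G_s$ of $\Aut(T)$, $s\in\F_2^\N$, defined
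in \eqref{def} below have the following properties.
\begin{enumerate}
\item $G_s$ is edge-transitive with local actions $\Sym(d)$ and $F$, and every half-tree is fixed
pointwise by a nontrivial element of $G_s$.
\item $G_s$ is abstractly simple.
\item No open subgroup of $G_s$ is the direct product of two nontrivial subgroups.
\end{enumerate}
In particular, $G_s$ belongs to $\cS$ and is of weakly decomposable type.
\end{theorem}

Taking $d=3$ and the dihedral group of degree $5$ for $F$, we get the following.

\begin{corollary}\label{small}
On the $(3,5)$-biregular tree there is a closed, abstractly simple, locally primitive group of
weakly decomposable type whose edge stabilisers are pro-$2$ groups. It does not have property
$(P_k)$ for any $k$.
\end{corollary}

The idea of defining tree groups by conditions on the signs of local permutations is taken from
Radu \cite{Ra}. In his setting the local actions are $2$-transitive, and finitely many conditions at
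each vertex suffice. When $F$ is not $2$-transitive, there are non-commuting adjacency operators, and
we use them to impose an infinite sequence of conditions. The conditions are weak enough to leave
two distant half-trees independent, which gives simplicity. At the same time, they allow an infinite
sequence of parities attached to a vertex to be recovered, up to finitely many possibilities, far
away in any prescribed type of direction. This rules out direct products.

In Section 2, we define the groups $G_s$ and prove some extension lemmas. In Section 3, we prove
Theorem \ref{tree} and Corollary \ref{small}. In Section 4, we separate local isomorphism classes
and prove Theorem \ref{main}. Throughout, $\N=\{0,1,2,\ldots\}$.

\section{Parity Conditions on a Tree}

In this section we construct the groups and describe some of their elements. Let $d$, $F$, $\Omega$
and $T$ be as in Theorem \ref{tree}. One class $X$ of the bipartition of $T$ consists of vertices of
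valency $d$, which we call {\it sites}. The other consists of vertices of valency $|\Omega|$, which
we call {\it panels}. The neighbours of a panel are its sites, and the neighbours of a site are its
panels. For each vertex $v$, fix a bijection $\iota_v$ from its neighbours onto $\{1,\ldots,d\}$ if
$v$ is a site, and onto $\Omega$ if $v$ is a panel.

For an automorphism $g$ of $T$ preserving $X$, put $\sigma(g,v)=\iota_{gv}\circ g\circ\iota_v^{-1}$.
For $x\in X$, let $\eps_g(x)\in\F_2$ be the parity of $\sigma(g,x)$. Then
\begin{equation}\label{cocycle}
\eps_{gh}=\eps_g\circ h+\eps_h .
\end{equation}
Let $\U$ be the group of those $g$ for which $\sigma(g,y)\in F$ for every panel $y$. It is closed in
$\Aut(T)$, and it is a universal group in the sense of \cite{BM} and \cite{Sm}.

A {\it letter} is an orbit of $F$ on ordered pairs of distinct points of $\Omega$. There are at
least two letters. An ordered pair of distinct sites of a panel $y$ has a letter, through $\iota_y$.
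As $F$ is transitive, for every site $x$ of $y$ and every letter $c$, there is a site $z$ of $y$ such
that $(x,z)$ has letter $c$. If $x=x_0,x_1,\ldots,x_n=z$ are the successive sites on a geodesic, the
{\it type} of $(x,z)$ is the word $c_1\cdots c_n$, where $c_i$ is the letter of $(x_{i-1},x_i)$. For
a word $w$ of length $|w|$, let $S_w(x)$ be the finite set of sites $z$ such that $(x,z)$ has type
$w$. Define an operator $A_w$ on $\F_2^X$ by
$$
(A_w\vp)(x)=\sum_{z\in S_w(x)}\vp(z).$$
The group $\U$ preserves types, so $A_w(\vp\circ g)=(A_w\vp)\circ g$ for $g\in\U$.

Fix a letter $a$. For $s=(s_n)\in\F_2^\N$, let $C_s$ be the set of $\vp\in\F_2^X$ such that
\begin{equation}\label{code}
A_cA_a^n\vp=A_a^{n+1}\vp+s_nA_a^n\vp\quad\mbox{for all }n\in\N\mbox{ and all letters }c\neq a,
\end{equation}
and put
\begin{equation}\label{def}
G_s=\{g\in\U\mid \eps_g\in C_s\}.
\end{equation}
The set $C_s$ is a closed subspace of $\F_2^X$, invariant under composition with elements of $\U$.
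Hence, by \eqref{cocycle}, $G_s$ is a closed subgroup of $\U$.

The conditions \eqref{code} have unbounded range, but they become local if we enlarge the set of
values. Let $E=\F_2^\N$. Define linear maps $L_c:E\to E$ by $(L_ae)_n=e_{n+1}$ and
$(L_ce)_n=e_{n+1}+s_ne_n$ for $c\neq a$. A function $\Phi:X\to E$ is a {\it solution} if at every
site $x$,
\begin{equation}\label{local}
\sum_{z\in S_c(x)}\Phi(z)=L_c\Phi(x)\quad\mbox{for all letters }c.
\end{equation}
The formula $\Phi(x)_n=(A_a^n\vp)(x)$ defines a bijection $\vp\mapsto\Phi$ from $C_s$ onto the set
of solutions, whose inverse takes the coordinate of index $0$. For $g\in G_s$, we write $\Phi_g$
for the solution corresponding to $\eps_g$.

A subtree $Y$ of $T$ is {\it full} if it contains all the sites of each of its panels. A site of $Y$
is {\it interior} if all its panels lie in $Y$.

\begin{lemma}\label{solve}
Let $Y$ be a nonempty full subtree. Let $\Phi$ be an $E$-valued function on the sites of $Y$ which
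satisfies \eqref{local} at the interior sites. Then $\Phi$ extends to a solution.
\end{lemma}

\begin{proof}
Let $x$ be a site of $Y$ which is not interior. Add to $Y$ the missing panels of $x$ and their
sites. The new subtree is full, and $x$ is the only site which becomes interior. In one of the added
panels, choose a site $z_c\in S_c(x)$ for each letter $c$, and put $\Phi=0$ at all the other new
sites. The value $\Phi(z_c)$ occurs in exactly one of the equations \eqref{local} at $x$, so we can
choose these values to satisfy all of them. Now repeat, always taking $x$ as close as possible to a
fixed vertex. This exhausts $T$.
\end{proof}

Let $Y$ be a nonempty subtree, and let $h:Y\to T$ be an injective simplicial map taking sites to
sites and panels to panels. We call $h$ {\it admissible} if, for each panel $y$ of $Y$, the partial
permutation $\iota_{hy}\circ h\circ\iota_y^{-1}$ extends to an element of $F$. If a site $x$ of $Y$
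has at least $d-1$ neighbours in $Y$, then $\iota_{hx}\circ h\circ\iota_x^{-1}$ extends to a unique
permutation. We call $\vp\in\F_2^X$ {\it compatible} with $h$ if $\vp(x)$ is the parity of this
permutation for every such $x$.

\begin{lemma}\label{lift}
If $h$ is admissible and $\vp$ is compatible with $h$, then $h$ extends to an element $g\in\U$ with
$\eps_g=\vp$.
\end{lemma}

\begin{proof}
We treat the vertices in order of their distance from $Y$. At each vertex $v$, we extend the map to
a bijection from the neighbours of $v$ onto those of its image. Before this is done, the map is
defined on the neighbours which lie in $Y$ if $v\in Y$, and on exactly one neighbour if $v\notin Y$.
At a panel, we can choose the local permutation in $F$, by admissibility in the first case and by
transitivity in the second. At a site with at least two unassigned neighbours, there are extensions
of both parities, and we choose one of parity $\vp(v)$. Any other site lies in $Y$, since $d\geq 3$,
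and there the parity is $\vp(v)$ by compatibility. The resulting map is locally bijective, and hence
it is an automorphism of $T$.
\end{proof}

For a site $x$ and a panel $y$ of $x$, the {\it branch} $B(x,y)$ at $x$ is the subtree formed by $x$
and the component of $T\setminus\{x\}$ containing $y$. It is full, and all its sites except $x$ are
interior. For a branch $B$, let $R(B)$ be the group of elements of $G_s$ which fix every vertex
outside $B$. An element of $G_s$ which fixes $B(x,y)$ pointwise lies in $R(B(x',y))$ for any site
$x'\neq x$ of $y$.

\begin{lemma}\label{path}
Every admissible map $h$ defined on a geodesic segment $\gamma$ extends to an element of $G_s$.
Suppose moreover that $\gamma$ begins with a site $x$ followed by a panel $y$, and that $h$ fixes
$x$ and $y$. Then the extension can be chosen to fix a branch pointwise.
\end{lemma}

\begin{proof}
For the second assertion, let $B$ be a branch at $x$ not containing $y$, and extend $h$ by the
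identity on $B$. For the first assertion, let $B$ be empty. Let $Y$ be the smallest full subtree
containing $\gamma\cup B$. A site of $Y$ which is not an interior site of $B$ has at most two panels
in $Y$, so it is not interior in $Y$. Put $\Phi=0$ on the sites of $B$. On the remaining sites of
$Y$, choose $\Phi$ so that its coordinate of index $0$ has the values required for compatibility
with $h$. The value $0$ is compatible on $B$, including at $x$, because $h$ fixes all the relevant
neighbours. The equations \eqref{local} hold at the interior sites of $Y$. Now apply Lemma
\ref{solve} and then Lemma \ref{lift}.
\end{proof}

In particular, $G_s$ is transitive on edges, on branches, and on the pairs of sites of any given
type.

\begin{proposition}\label{basic}
The group $G_s$ has the following properties.
\begin{enumerate}
\item Its local actions are $\Sym(d)$ at the sites and $F$ at the panels.
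\item For each site $x$, the map $\theta_x(g)=\Phi_g(x)$ is a homomorphism from the stabiliser of
$x$ onto $E$.
\item Let $v$ and $v'$ be adjacent, and let $f$ be a permutation of the neighbours of $v$ which
fixes $v'$. Suppose that $f$ is even if $v$ is a site, and that $\iota_vf\iota_v^{-1}\in F$ if $v$ is
a panel. Then $f$ is induced by an element of $G_s$ which fixes pointwise the component of
$T\setminus\{v\}$ containing $v'$.
\item For each branch $B$, the group $R(B)$ is infinite, compact and non-abelian.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{solve} for $Y=\{x\}$, a solution can take any value at a given site $x$. Together with
Lemma \ref{lift}, applied to a single vertex or to a vertex and its neighbours, this gives (1) and
the surjectivity in (2). By \eqref{cocycle}, $\Phi_{gh}=\Phi_g\circ h+\Phi_h$, so $\theta_x$ is a
homomorphism. Assertion (3) is Lemma \ref{lift} with $\vp=0$.

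Let $B=B(x,y)$. The group $R(B)$ is closed and fixes $x$, so it is compact. The point stabilisers of
$F$ are nontrivial. By (3), some $r\in R(B)$ moves a site $z$ of $y$. In particular, $R(B)$ is
nontrivial for every branch. As $B$ contains infinitely many disjoint branches, $R(B)$ is infinite.
If $B'$ is a branch at $z$ not containing $y$, then $B'\subset B$ and $rB'\cap B'=\emptyset$. Hence
$r$ does not commute with the nontrivial elements of $R(B')\subset R(B)$.
\end{proof}

The next lemma says that, up to lower terms, a sum over $S_w(x)$ depends only on the length of $w$.

\begin{lemma}\label{triangular}
Every product of operators $A_c$, where the $c$ are letters, is a linear combination of the
operators $A_w$. For each word $w$ of length $n$, there are $\lambda_0,\ldots,\lambda_{n-1}\in\F_2$
such that
$$
(A_w\eps_g)(x)=\Phi_g(x)_n+\sum_{j<n}\lambda_j\Phi_g(x)_j\quad\mbox{for all }g\in G_s,\ x\in X.$$
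\end{lemma}

\begin{proof}
The coefficient of $\vp(z)$ in $(A_cA_w\vp)(x)$ is the number, modulo $2$, of $x'\in S_c(x)$ with
$z\in S_w(x')$. By Lemma \ref{path}, it depends only on the type $w'$ of $(x,z)$. It vanishes if
$|w'|>n+1$. If $|w'|=n+1$, then $x'$ must lie on the geodesic from $x$ to $z$, so the coefficient is
$1$ for $w'=cw$ and $0$ otherwise. Thus
$$
A_cA_w=A_{cw}+\sum_{|w'|\leq n}\kappa_{w'}A_{w'}$$
for some $\kappa_{w'}\in\F_2$. This gives the first assertion. By \eqref{code}, for $\vp\in C_s$ and
any letter $c$, the function $A_cA_a^j\vp$ equals $A_a^{j+1}\vp$ plus a fixed multiple of
$A_a^j\vp$. The second assertion now follows by induction on $n$.
\end{proof}

\section{Simplicity and Direct Products}

In this section we prove Theorem \ref{tree}. We fix $s$, write $G=G_s$, and denote the stabiliser
of a vertex $v$ by $G_v$. We begin with simplicity. The last step of the proof is the commutator
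argument of Tits \cite{Ti} (see also M\"oller--Vonk \cite{MV}); the first two steps take the place
of his independence property.

\begin{proposition}\label{simple}
The group $G$ is abstractly simple.
\end{proposition}

\begin{proof}
Let $G^+$ be the subgroup generated, as an abstract group, by the elements of $G$ which fix some
branch pointwise. It is contained in the subgroup generated by the groups $R(B)$.

\step{1} We show that $G^+$ is edge-transitive. It is enough to show that $G^+\cap G_v$ is
transitive on the neighbours of $v$, for every vertex $v$.

Let $v$ be a site and let $y\neq y'$ be two of its panels. Choose a third panel $y''$ of $v$ and a
site $x\neq v$ of $y''$. The map $(x,y'',v,y)\mapsto(x,y'',v,y')$ is admissible, and by Lemma
\ref{path} it extends to an element of $G^+$.

Let $v$ be a panel, whose sites we identify with $\Omega$. Let $f\in F$ fix a site $x$, and let
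$z\neq x$ be another site of $v$. The map $(x,v,z)\mapsto(x,v,fz)$ is admissible, so it extends to
an element of $G^+$. Hence the orbits of $G^+\cap G_v$ on $\Omega$ are invariant under all the point
stabilisers of $F$. These generate $F$, so there is only one orbit.

\step{2} We show that $G=G^+$. Let $g\in G$, and choose a geodesic segment
$\gamma=(x_0,y_1,x_1,y,x_2,y_2)$, where the $x_i$ are sites. By Step 1, after multiplying $g$ by an
element of $G^+$, we may assume that $g$ fixes $x_0$ and $y_1$. By Lemma \ref{path}, some element of
$G^+$ agrees with $g$ on $\gamma$. So we may assume that $g$ fixes $\gamma$ pointwise.

Put $B_i=B(x_i,y_i)$ for $i=1,2$. Let $h$ be the map on the subtree $B_1\cup\{y\}\cup B_2$ which
equals $g$ on $B_1$ and the identity elsewhere. It is admissible. Let $Y$ be the union of this
subtree and the sites of $y$. Put $\Phi=\Phi_g$ on the sites of $B_1$, and $\Phi=0$ on the other
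sites of $Y$. Since $d\geq 3$, neither $x_1$ nor $x_2$ is interior in $Y$. The interior sites of $Y$
are therefore those of $B_1$ and $B_2$, and \eqref{local} holds at all of them. By Lemma
\ref{solve}, $\Phi$ extends to a solution.

Its coordinate of index $0$ is compatible with $h$. Indeed, $h$ agrees with $g$ on the relevant
neighbours of each site of $B_1$, and with the identity on those of each site of $B_2$. By Lemma
\ref{lift}, $h$ extends to some $g'\in G$. Now $g'$ fixes $B_2$ pointwise and $g'^{-1}g$ fixes $B_1$
pointwise. Hence $g\in G^+$.

\step{3} Let $N$ be a nontrivial normal subgroup of $G$, not necessarily closed. We first find a
hyperbolic element in $N$. The group $G$ acts without inversions. If $n\in N\setminus\{1\}$ is not
hyperbolic, its fixed vertices form a nonempty proper subtree, which lies in some branch $B$. Choose
$g\in G$ with $gB\cap B=\emptyset$. Then $n$ and $gng^{-1}$ have disjoint fixed subtrees, so their
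product is hyperbolic (cf.\ \cite{Se}, I.6.5).

Now let $n\in N$ be hyperbolic. Let $x$ be a site on its axis, let $y$ be a panel of $x$ off the
axis, and put $B=B(x,y)$. The branches $n^iB$, $i\in\Z$, are pairwise disjoint. For $r\in R(B)$, the
product $t=\prod_{i\geq 0}n^irn^{-i}$ converges in $\Aut(T)$, and $t\in G$ because $G$ is closed. We
have $t=r\cdot ntn^{-1}$, so that $r=(tnt^{-1})n^{-1}\in N$. Thus $R(B)\subset N$. As $G$ is
transitive on branches, $N$ contains $G^+$, and $N=G$ by Step 2.
\end{proof}

For the next proof we use the faithful action of $G$ on the space $\partial T$ of ends. We write
$\partial B$ for the set of ends of a branch $B$. Given a site $o$, we say that $B(z,y)$ {\it points
away from} $o$ if $y$ is farther from $o$ than $z$. The sets $\partial B$, for such branches, form a
base of the topology of $\partial T$. Any open subgroup of $G$ contains $R(B)$ for all but finitely
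many of these branches.

\begin{proposition}\label{indec}
No open subgroup of $G$ is the direct product of two nontrivial subgroups.
\end{proposition}

\begin{proof}
Suppose that $V=L\times M$ is open in $G$, with $L$ and $M$ nontrivial. Let $\pi:V\to L$ be the
projection.

\step{1} We show that every end is fixed by $L$ or by $M$, using the standard double commutator
argument. Suppose that $\xi\in\partial T$ is moved by $l\in L$ and by $m\in M$. Choose a branch $B$
with $\xi\in\partial B$ and $R(B)\subset V$, such that $l\partial B$ and $m\partial B$ are disjoint
from $\partial B$. For $r,r'\in R(B)$, the element $lrl^{-1}$ commutes with $r$ and $r'$. With the
convention $[g,h]=ghg^{-1}h^{-1}$, we get $[r^{-1},r']=[[l,r],r']\in L$. In the same way
$[r^{-1},r']\in M$. Hence $R(B)$ is abelian, contrary to Proposition \ref{basic}.

It follows that
\begin{equation}\label{cut}
\pi(g)\xi\in\{\xi,g\xi\}\quad\mbox{for all }g\in V,\ \xi\in\partial T.
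\end{equation}
The ends moved by $L$ form a nonempty open set, and so do the ends moved by $M$. Hence there are
branches $B_1$ and $B_0$ such that, for every $g\in V$, the element $\pi(g)$ agrees with $g$ on
$\partial B_1$ and is the identity on $\partial B_0$.

\step{2} Write $B_1=B(x_1,y_1)$. Let $o\neq x_1$ be a site of $y_1$, and let $b$ be a letter
different from that of $(o,x_1)$. Let $Z\subset\partial T$ be the set of ends whose ray from $o$
passes through $S_b(o)$. It is $G_o$-invariant. The ray from $o$ to an end outside $\partial B_1$
passes through $x_1$, so $Z\subset\partial B_1$.

Replacing $B_0$ by a smaller branch, we may assume that it points away from $o$ and that it is a
branch at a site of $S_u(o)$, for some nonempty word $u$. Let $Z'$ be the set of ends whose ray from
$o$ passes through $S_u(o)$. By Lemma \ref{path}, $G_o$ is transitive on the branches at sites of
$S_u(o)$ which point away from $o$. So there are $k_1,\ldots,k_q\in G_o$ with
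$Z'=\bigcup_i k_i\partial B_0$.

Choose $\rho\geq 1$ such that the pointwise stabiliser $W$ of the ball of radius $\rho$ about $o$ is
contained in $V$. It is a normal subgroup of finite index in $G_o$. We claim that
$\pi(W)\subset W$. Let $g\in W$. For each vertex $v$ at distance $\rho$ from $o$, consider the set of
ends whose ray from $o$ passes through $v$. These sets partition $\partial T$, and $g$ preserves
each of them. By \eqref{cut}, so does $\pi(g)$. All valencies are at least $3$, so a half-tree is
determined by its set of ends. Hence $\pi(g)$ fixes every such $v$, and so it fixes the ball. This
proves the claim.

Define $\pi_i:W\to W$ by $\pi_i(g)=k_i\pi(k_i^{-1}gk_i)k_i^{-1}$. Then $\pi_i(g)$ agrees with $g$ on
$Z$ and is the identity on $k_i\partial B_0$. By \eqref{cut}, it also fixes every end fixed by $g$.
Therefore, for every $g\in W$, the element
$$
g'=\pi_q\circ\cdots\circ\pi_1(g)\in W$$
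agrees with $g$ on $Z$ and is the identity on $Z'$.

\step{3} Let $g\in W$ and let $g'$ be as above. Both fix $o$. Hence they agree on all rays from $o$
to $Z$, and $g'$ fixes pointwise all rays from $o$ to $Z'$. A site of $S_w(o)$ lies on rays of the
first kind, together with all its neighbours, whenever $w$ begins with $b$. The same holds for rays
of the second kind whenever $w$ begins with $u$. Also $\eps_g(o)=\eps_{g'}(o)=0$. So for all
$j\in\N$,
$$
(A_{b^j}\eps_{g'})(o)=(A_{b^j}\eps_{g})(o)\quad\mbox{and}\quad(A_{ub^j}\eps_{g'})(o)=0.$$
By Lemma \ref{triangular} and induction on $j$, the first equations give
$\theta_o(g')=\theta_o(g)$. By the same lemma, the second equations determine all the coordinates of
$\theta_o(g')$ from its first $|u|$ coordinates. Hence $\theta_o(W)$ has at most $2^{|u|}$ elements.
But $W$ has finite index in $G_o$, and $\theta_o$ is a homomorphism from $G_o$ onto the infinite
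group $E$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
Assertion (1) follows from Lemma \ref{path} and Proposition \ref{basic}, since the complement of a
half-tree contains a branch. Assertions (2) and (3) are Propositions \ref{simple} and \ref{indec}.

The group $G$ is edge-transitive, so it is generated by the compact stabilisers of two adjacent
vertices. It is non-discrete, as it has infinite compact subgroups. Hence $G\in\cS$. By (3),
$\LD(G)$ is trivial.

Let $B=B(x,y)$ and let $V=G_x\cap G_y$. Then $R(B)$ is a closed normal subgroup of the compact open
subgroup $V$. Its centraliser in $V$ contains $R(B')$ for any branch $B'$ disjoint from $B$, so it
is infinite. The centraliser does not contain the non-abelian group $R(B'')$ for any branch
$B''\subset B$, so it is not open. Its class is therefore an element of $\LC(G)$ other than $0$ and
$\infty$. Thus $G$ is of weakly decomposable type.
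\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
The dihedral group of degree $5$ is primitive, is generated by its reflections, and is not
$2$-transitive. So Theorem \ref{tree} applies with $d=3$. The point stabilisers of both local
actions have order $2$, so the edge stabilisers are pro-$2$ groups. Property $(P_k)$ would imply
that the pointwise stabiliser of the $(k-1)$-neighbourhood of an edge is the direct product of its
subgroups supported on the two sides of that edge (cf.\ \cite{BEW}). Both subgroups are nontrivial
by Proposition \ref{basic}, so this would contradict Proposition \ref{indec}.
\end{proof}

\begin{remark}
Infinitely many of the conditions \eqref{code} are needed. Suppose that we impose only finitely
many, and that an element $g$ of the resulting group fixes a large ball about an edge. Then the
automorphism which equals $g$ on one side of the edge and the identity on the other satisfies the
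same conditions, since they have bounded range. So $G_s$ is a decreasing intersection of groups
each of which has an open subgroup that splits as a direct product.
\end{remark}

\section{Local Isomorphism Classes}

In this section we take $d=6$, and we let $F$ be the Higman--Sims group acting on $100$ points. It
is simple and transitive, and a point stabiliser is the simple Mathieu group $M_{22}$, with orbits
of sizes $1$, $22$ and $77$ (cf.\ \cite{HS}). Thus $F$ satisfies the hypotheses of Theorem
\ref{tree}, and there are two letters $a$ and $b$. We first recover the tree from the non-abelian
chief factors of a compact open subgroup, in the manner familiar for iterated wreath products.

Fix a site $o$ and an even integer $\rho\geq 2$. Regard $T$ as rooted at $o$. Let $D$ be the forest
spanned by the vertices at distance at least $\rho$ from $o$; its roots are the sites at distance
$\rho$. For $t\in\F_2^\N$, let $W_t$ be the pointwise stabiliser in $G_t$ of the ball of radius
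$\rho$ about $o$.

\begin{lemma}\label{rigid}
Let $\psi:W_t\to W_{t'}$ be an isomorphism of topological groups. Then there is an automorphism
$\beta$ of the rooted forest $D$ such that $\beta(gv)=\psi(g)\beta(v)$ for all $g\in W_t$ and
$v\in D$. Moreover, $\beta$ preserves the letter of $(x,z)$ whenever $x$ is a site of $D$ and $z$ is
a grandchild of $x$.
\end{lemma}

\begin{proof}
\step{1} Write $W=W_t$. For $v\in D$, the stabiliser $W_v$ acts on the children of $v$ through a
subgroup of a group $\Lambda_v$, where $\Lambda_v=\Sym(5)$ if $v$ is a site and $\Lambda_v\cong
M_{22}$ if $v$ is a panel. Let $\Sigma_v$ be the commutator subgroup of $\Lambda_v$. It is
non-abelian and simple, it fixes no child of $v$, and it has trivial centraliser in $\Lambda_v$. By
Proposition \ref{basic}(3), each element of $\Sigma_v$ is induced by an element of $W$ which moves
only proper descendants of $v$.

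For $n\geq\rho$, let $W(n)$ be the pointwise stabiliser in $W$ of the ball of radius $n$. The group
$W(n)/W(n+1)$ lies between $\prod\Sigma_v$ and $\prod\Lambda_v$, where $v$ runs over the sphere of
radius $n$. Refine the series $(W(n))$ to a chief series of $W$. Its non-abelian factors are then
the products $\prod_{v\in O}\Sigma_v$, one for each orbit $O$ of $W$ on $D$. An element $g\in W$
conjugates $\Sigma_v$ to $\Sigma_{gv}$, and $W_v$ acts on $\Sigma_v$ through $\Lambda_v$.

The factors belonging to distinct orbits $O$ and $O'$ are not isomorphic as $W$-groups. To see this,
assume that $O$ is at least as far from $o$ as $O'$, and let $v\in O$. An element of $W$ which moves
only proper descendants of $v$ and induces a nontrivial element of $\Sigma_v$ centralises the factor
belonging to $O'$, but not the one belonging to $O$.

The same description holds for $W_{t'}$. By the Jordan--H\"older theorem for groups with operators,
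applied in finite quotients, there is a bijection between the non-abelian factors of the two series
under which corresponding factors are $\psi$-equivariantly isomorphic. Such isomorphisms match the
simple direct factors. We obtain a $\psi$-equivariant bijection $\beta$ of the vertices of $D$,
together with isomorphisms $\Sigma_v\to\Sigma_{\beta(v)}$ which intertwine the actions of the
stabilisers.

\step{2} Let $v,v'\in D$. If $v'$ is not a proper descendant of $v$, then $W_v\cap W_{v'}$ contains
all the elements of $W$ which move only proper descendants of $v$. So it induces all the inner
automorphisms of $\Sigma_v$. If $v'$ is a proper descendant of $v$, then $W_v\cap W_{v'}$ fixes a
child of $v$. Its image in $\Lambda_v$ does not contain $\Sigma_v$, so it does not induce all the
inner automorphisms of $\Sigma_v$. By Step 1, $\beta$ and $\beta^{-1}$ therefore preserve the
relation of descent, and $\beta$ is an automorphism of the rooted forest $D$.

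Finally, let $y\in D$ be a panel with parent $x$, and let $z$ be a child of $y$. The orbit of $z$
under $W_y$ has $22$ or $77$ elements, according to the letter of $(x,z)$. Since $\beta$ is
equivariant, it preserves this letter.
\end{proof}

\begin{proposition}\label{count}
For each $s$, only countably many of the groups $G_t$, $t\in\F_2^\N$, are locally isomorphic to
$G_s$.
\end{proposition}

\begin{proof}
Suppose not. The group $G_s$ has countably many compact open subgroups. Hence there are an even
$\rho\geq 2$ and an uncountable set $I$ of parameters such that the groups $W_t$, $t\in I$, are all
isomorphic. Fix $t_0\in I$. For each $t\in I$, choose an isomorphism $\psi_t:W_t\to W_{t_0}$, and let
$\beta_t$ be given by Lemma \ref{rigid}. As $D$ has finitely many roots, there is an uncountable
subset $J\subset I$ such that the maps $\beta_t$, $t\in J$, agree on the roots.

Let $t,t'\in J$. Then $\beta_{t'}^{-1}\beta_t$ fixes the roots, so it extends, by the identity on
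the ball of radius $\rho$, to an automorphism $\alpha$ of $T$. By Lemma \ref{rigid}, $\alpha$
preserves every set $S_w(o)$, and $\alpha W_t\alpha^{-1}=W_{t'}$. For $g\in W_t$, the identity
\eqref{cocycle} gives
$$
\eps_{\alpha g\alpha^{-1}}\circ\alpha=\eps_\alpha\circ g+\eps_g+\eps_\alpha .$$
The set $S_w(o)$ is invariant under both $\alpha$ and $g$. Summing over it, we get
$(A_w\eps_{\alpha g\alpha^{-1}})(o)=(A_w\eps_g)(o)$ for every word $w$.

For $n\in\N$, let $P_n=A_bA_a^n+A_a^{n+1}+t'_nA_a^n$. By Lemma \ref{triangular}, $P_n$ is a linear
combination of the operators $A_w$. It vanishes on $C_{t'}$, and it equals $(t_n+t'_n)A_a^n$ on
$C_t$. Hence, for all $g\in W_t$,
$$
0=(P_n\eps_{\alpha g\alpha^{-1}})(o)=(P_n\eps_g)(o)=(t_n+t'_n)\,\theta_o(g)_n .$$
By Proposition \ref{basic}(2), $\theta_o(W_t)$ has finite index in $E$, so only finitely many
coordinates vanish identically on it. Thus $t_n=t'_n$ for all but finitely many $n$. As this holds
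for all $t,t'\in J$, the set $J$ is countable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{tree}, each group $G_s$ of this section is an abstractly simple member of $\cS$ of
weakly decomposable type. There are $2^{\aleph_0}$ parameters $s$, and by Proposition \ref{count}
each local isomorphism class accounts for only countably many of them. Hence these groups represent
$2^{\aleph_0}$ local isomorphism classes.
\end{proof}

Our construction always gives a nontrivial centraliser lattice, so it says nothing about groups of
atomic type. We do not know whether that type occurs.

\end{document}
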